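\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\MM}{\mathcal M}
\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\Hyp}{\overline{\mathcal{H}yp}}

\begin{document}

\title{Hyperelliptic loci are isolated in the pseudo-effective cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Tarasca proved that loci of genus-two curves with marked Weierstrass points are rigid and extremal in the effective cone. We prove a stronger property in every genus and in every characteristic other than two: the class of a locus of hyperelliptic curves with marked Weierstrass points lies outside the closed cone spanned by all other subvarieties. In particular, it is extremal in the pseudo-effective cone and defines a facet of the nef cone. Conjugate pairs and free points may be added. In characteristic zero, no Weierstrass point needs to be marked.
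\end{abstract}

\maketitle

For $g\geq2$ and $0\leq n\leq 2g+2$, let $\Hyp_{g,n}\subset\BM_{g,n}$ be the closure of the locus of hyperelliptic curves with $n$ marked Weierstrass points. It is irreducible of dimension $2g-1$. Marking in addition $a$ conjugate pairs and $b$ free points gives a locus $\Hyp^{a,b}_{g,n}\subset\BM_{g,n+2a+b}$.

Chen and Tarasca \cite{CT} showed that $[\Hyp_{2,n}]$ is rigid and extremal in the effective cone, and asked about extremality for all $g$ and $n$. Blankers \cite{Bl} extended their theorem to $\Hyp^{a,b}_{2,n}$. The extremality of $\Hyp_3$ is in \cite{Ru}, and that of $\Hyp_{3,1}$ and $\Hyp_4$ is in \cite{CC}. In codimension at least two, these results do not address limits of effective cycles.

Call a subvariety $Z$ \emph{isolated} if $[Z]$ lies outside the closed cone spanned by the classes of all other subvarieties of the same dimension. Equivalently, some class $\alpha$ satisfies
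\[
\alpha\cdot[Z]<0,\qquad \alpha\cdot[V]\geq0\quad\text{for all $V\neq Z$ with $\dim V=\dim Z$.}
\]
The model is a prime divisor covered by curves on which it has negative degree.

\begin{thm}\label{main}
Let $g\geq2$, $0\leq n\leq2g+2$, and $a,b\geq0$. Assume that the characteristic is not $2$. If $n=0$ and $g\geq3$, assume that it is $0$. Then $Z=\Hyp^{a,b}_{g,n}$ is isolated. Consequently:
\begin{enumerate}
\item $[Z]$ is rigid and spans an exposed, hence extremal, ray of the pseudo-effective cone;
\item every effective cycle with class sufficiently close to $[Z]$ has $Z$ as a component;
\item the nef classes vanishing on $Z$ form a face of codimension one of the nef cone.
\end{enumerate}
\end{thm}

The case $n=0$ uses a theorem of Moriwaki in characteristic zero, and we do not settle it in positive characteristic.

Our test classes for $n\leq1$ are multiples of the top Hodge class. In positive characteristic the Hodge bundle is not nef \cite{MB1}, so we need the following.

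\begin{thm}\label{nef}
In every characteristic, $\lambda_g$ is a nef class on $\BM_g$.
\end{thm}

\noindent{\bf Structure of the paper.} Theorem \ref{nef} is proved in \S\ref{hodge}, and only its statement is used afterwards. Inequalities and relations on compact type are gathered in \S\ref{prelim}. In \S\ref{rec} we reduce Theorem \ref{main} to the loci $\Hyp_{g,n}$ with $n\leq2$. We treat $n=1,2$ in \S\ref{pointed} and $n=0$ in \S\ref{unpointed}.

\vskip4pt
\noindent{\bf Notation.} The ground field is algebraically closed. Subvarieties are closed and integral. Cycle classes are stack classes with real coefficients, modulo numerical equivalence. A class is \emph{nef} if it is non-negative on all subvarieties. The letter $A$ denotes an ample class. Nonzero pseudo-effective classes have positive $A$-degree (apply \cite{FL1} on a finite cover by a projective variety). Hence sequences of effective cycles of bounded degree have numerically convergent subsequences.

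The map $\pi_i$ forgets the $i$-th point, $\pi\colon\BM_{g,1}\to\BM_g$ is the universal curve, and $\omega_i$ is the pull-back of $\psi$ from $\BM_{g,1}$ via the $i$-th point. We write $\lambda=\lambda_1$ and $\kappa_j=(\pi_{k+1})_*\psi_{k+1}^{j+1}$ on $\BM_{g,k}$. The classes $\lambda$ and $\psi_i$ are nef. On a pointed moduli space, $\delta_h$ is the class of the divisor $\Delta_h$ whose general curve has an \emph{unmarked} tail of genus $h\geq1$.

\section{The top Hodge class}\label{hodge}

In characteristic $0$ the Hodge bundle $E$ is nef, and Theorem \ref{nef} follows from \cite{FuL}. Assume in this section that the characteristic is $p>0$. We average over infinitesimal quotients of the Jacobian. Such quotients were used to obtain positivity of Hodge bundles over curves in \cite{Yu}.

Let $G$ be the universal semi-abelian Jacobian, with Frobenius $F$ and Verschiebung $V$. For $q=p^e$, let $U=\ker(V^e\colon G^{(q)}\to G)$, and let $N$ be the Cartier dual of the finite flat group $G[F^e]$.

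\begin{lem}\label{dual}
The duality isomorphism $U\cong N$ over the locus of compact type extends to a homomorphism $U\to N$ over $\BM_g$ which is \'etale along the zero section.
\end{lem}

\begin{proof}
Let $B$ be the union of the locus of compact type and the ordinary locus. Rational nodal curves are ordinary, so the complement of $B$ has codimension at least two. Over the ordinary locus $U$ is \'etale and $N$ is finite \'etale, so the isomorphism extends to an open immersion over $B$. Since $U$ is flat and Cohen--Macaulay and $N$ is finite, the map extends over $\BM_g$.

Pass to the strict henselization at a point where $G$ has multiplicative rank $r$. The identity components of $U$ and $N$ are finite flat, both of rank $q^{g-r}$. The map between them is therefore an isomorphism over $B$. Its determinant is a unit in codimension one, hence a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nef}]
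Let $X$ be a $g$-dimensional subvariety of a projective variety finite and surjective over $\BM_g$. Blow up $X$, take a general complete intersection of dimension $g+1$, and normalize it. We obtain a variety $Z$ whose generic curve is smooth and ordinary, with an effective Cartier divisor $D$ pushing forward to a positive multiple of $X$. We must show that $\lambda_gD\geq0$.

Fix $e$. The geometric generic fiber of $G[F^{e+1}]$ is $\mu_{pq}^g$. After a normal alteration of $Z$, all its subgroups are defined over the function field and have flat closures. We divide all intersection numbers by the degree of this alteration. For such a closure $H$, let $E_H$ be the Hodge bundle of the semi-abelian scheme $G/H$. The class $\lambda_H=c_1(E_H)$ is semi-ample, hence nef (\cite[IX.2.1]{MB2}, \cite[V.2.1]{FC}).

\smallskip
\emph{Step 1: co-Lie complexes.} For a finite flat commutative group $K$, let $\chi(K)\in K^0(Z)$ be the class of its co-Lie complex \cite{Il}. It is additive in exact sequences, and $\chi(H'/H)=[E_H]-[E_{H'}]$. Suppose $K=H'/H$ has order $p$, and let $L$ be its cotangent line bundle along the zero section. The classification in \cite{TO} gives
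\[
\chi(K)=[L]-[L^p],\qquad\chi(K^D)=[L^{-1}]-[L^{-p}].
\]
It also gives a nonzero section of $L^{p-1}$, since $K^D$ is generically \'etale. Thus $\lambda_{H'}-\lambda_H=(p-1)c_1(L)$ is effective. By additivity, the annihilator $H^\perp\subset N$ of any $H\subset G[F^e]$ satisfies $\chi(H^\perp)=[E_H^\vee]-[E^{(q)\vee}]$.

\smallskip
\emph{Step 2: an average.} By Lemma \ref{dual}, the preimage of $H^\perp$ in $U$ is, near the zero section, flat over $Z$ and regularly embedded in $G^{(q)}$ with codimension $g$. Along the zero section, its conormal bundle has class
\[
[E^{(q)}]-\chi(H^\perp)=[E^{(q)}]+[E^{(q)\vee}]-[E_H^\vee].
\]
By Mumford's relation $c(E)c(E^\vee)=1$, the top Chern class of this bundle is $h_g(E_H)$, the complete symmetric polynomial of degree $g$ in the Chern roots. For a point $T$ of the generic fiber $N_\eta\cong(\mathbb Z/q)^g$, let $\overline T$ be its closure in $G^{(q)}$, and put $a_T=(-1)^gD\cdot0^![\overline T]$. Intersecting the preimage of $H^\perp$ with the zero section gives
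\begin{equation}\label{sumT}
h_g(E_H)\,D=\sum_{T\in H^\perp_\eta}a_T.
\end{equation}
Note that $h_g(E)=\lambda_g$. Taking $H=G[F^{e-j}]$, we see that the sum of the $a_T$ with $p^jT=0$ is $q^gp^{-jg}\lambda_gD$.

Now let $H$ range over the subgroups which are generically $\mu_q$. The proportion $t_j$ of those $H$ for which $H^\perp$ contains a given point of order $p^j$ depends only on $j$. One has $1=t_0\geq t_1\geq\dots\geq t_e$ and $t_1=(p^{g-1}-1)/(p^g-1)\leq1/2$. Put $t_{e+1}=0$. By \eqref{sumT},
\begin{equation}\label{avg}
\operatorname{average}_H\,h_g(E_H)D=c\,q^g\lambda_gD,\qquad c=\sum_{j=0}^e(t_j-t_{j+1})p^{-jg}\geq\frac12.
\end{equation}

\smallskip
\emph{Step 3: all Chern roots but one are small.} Write $\leq$ for the order defined by $\mathbb Q$-effective divisors. Given $H$ as in \eqref{avg}, choose a chain $H=H_0\subset\dots\subset H_g$ with steps of order $p$, such that $H_g/H=(G/H)[F]$ and $H_{g-1}$ is generically $H+G[F]$. Let $x_i$ be the class of the cotangent line bundle of $H_i/H_{i-1}$. Applying the Chern character to $\chi(H_g/H)=[E_H]-[E_H^{(p)}]$ shows that the $x_i$ are Chern roots of $E_H$. Each
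\[
x_i=(\lambda_{H_i}-\lambda_{H_{i-1}})/(p-1)
\]
is a difference of two nef classes which are $\leq\lambda_{G[F^{e+1}]}=pq\lambda$.

Let $J_i$ be the closure of the generic fiber of $H_i\cap G[F]$. For $i<g$, the map $J_i/J_{i-1}\to H_i/H_{i-1}$ is generically an isomorphism, so it is nonzero on cotangent line bundles. Hence
\[
0\leq x_i\leq\frac{\lambda_{J_i}-\lambda_{J_{i-1}}}{p-1}\leq\frac{\lambda_{G[F]}-\lambda}{p-1}=\lambda\qquad(i<g).
\]
For such $i$, for nef classes $\nu_j\leq pq\lambda$, and for $A'$ nef, we obtain
\[
0\leq x_i\nu_1\cdots\nu_{g-1}A'\leq(pq)^{g-1}\lambda^gA'.
\]
Every monomial of $h_g(x_1,\dots,x_g)-(x_1+\dots+x_g)^g$ contains some $x_i$ with $i<g$. Writing $D$ as a difference of ample classes on the original $Z$, we find a constant $C$, independent of $e$ and $H$, such that
\[
h_g(E_H)D\geq\lambda_H^gD-Cq^{g-1}\geq-Cq^{g-1}.
\]
By \eqref{avg}, $\lambda_gD\geq-2C/q$. Now let $e\to\infty$.
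\end{proof}

\section{On hyperelliptic loci and curves of compact type}\label{prelim}

From now on the characteristic is not $2$.

\subsection{Negligible classes}
Let $Y$ be a product of moduli spaces of stable pointed curves, and let $\Lambda$ be the product of their top Hodge classes. It vanishes on the complement of the locus of compact type $Y^{ct}$. In characteristic $0$ it is nef. In positive characteristic we only use $\BM_{g,1}$ and its strata of compact type. There $\Lambda$ is the pull-back of $\lambda_g$, so it is nef by Theorem \ref{nef}.

Let $c$ be a homogeneous polynomial in divisor classes. Write $c\succeq0$ on a subvariety $V$ if $\Lambda cB[V]\geq0$ for every product $B$ of nef divisor classes of complementary degree. This holds for any divisor class which is effective on $V\cap Y^{ct}$.

A \emph{bounded sequence} $(Z_i)$ consists of effective cycles of fixed dimension and bounded degree. Write $c\approx0$ on $(Z_i)$ if $\Lambda cB[Z_i]\to0$ for all such $B$. Components missing $Y^{ct}$ play no role in this condition, and we discard them. We use the following rules without comment.
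\begin{itemize}
\item The classes $c\approx0$ generate an ideal whose homogeneous elements are all $\approx0$. They remain $\approx0$ on $(\Delta\cdot Z_i)$, for an effective divisor $\Delta$ containing no component of any $Z_i$.
\item If $c\approx0$ and $0\preceq c'\preceq c$ on all components, then $c'\approx0$. This also holds on any sequence of subcycles.
\item For $c\succeq0$, it suffices to test $c\approx0$ with $B$ a power of one ample class. Such a relation is therefore unaffected by lifting the cycles along a gluing map, provided that $c\succeq0$ on the lifts.
\end{itemize}

\subsection{Two inequalities}
On a factor $\BM_{h,k}$ of $Y$, consider combinations $s$ of degree zero of the canonical class $K$ and the marked points. Over compact type, twist $s$ by boundary divisors to a line bundle $L_s$ of multidegree zero. Let $\langle s,t\rangle$ be the push-forward of $-c_1(L_s)c_1(L_t)$ from the universal curve, extended arbitrarily to $Y$. Put $\theta(s)=\langle s,s\rangle$.

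\begin{lem}\label{theta}
One has $\theta(s)\succeq0$ on every subvariety. If $\theta(s)\approx0$, then $\langle s,t\rangle\approx0$ for all $t$.
\end{lem}

\begin{proof}
The class $\theta(s)$ is the pull-back, by the section $L_s$, of a fixed relatively ample class on the Jacobian. Hence $r^2\theta(s)+CA=\theta(rs)+CA$ is semi-ample on $Y^{ct}$ for all integers $r$, with $C$ independent of $r$. This gives the first claim. The second follows from $\pm2\langle s,t\rangle\preceq r\theta(s)+\theta(t)/r$ for $r>0$.
\end{proof}

The next lemma uses the filtration of the Hodge bundle by order of vanishing, as in \cite{YZ}.

\begin{lem}\label{gap}
Let $x$ be a marked point of a factor of genus $h\geq1$. Suppose that the generic curve of this factor on $V$ is smooth. Then $h^2\psi_x-\lambda-\delta_1\succeq0$ on $V$. If $h^0(2x)=1$ on the generic curve, then $(h^2-1)\psi_x-\lambda-\delta_1\succeq0$ on $V$.
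\end{lem}

\begin{proof}
Let $J$ be the bundle of jets of differentials of order less than $2h$ at $x$. It is filtered with quotients $L,L^2,\dots,L^{2h}$, where $c_1(L)=\psi_x$. The map $E\to J$ drops rank along $\Delta_1$, so it induces a map $(\det E)(\Delta_1)\to\bigwedge^hJ$. Let $a_1<\dots<a_h$ be the Weierstrass gaps at $x$ on the generic curve of $V$. On $V$, the leading term of this map is a nonzero map to $L^{\sum a_i}$. Hence $(\sum a_i)\psi_x-\lambda-\delta_1\succeq0$. Clifford's theorem gives $a_i\leq2i-1$, and $a_2=2$ if $h^0(2x)=1$.
\end{proof}

\subsection{Relations on the hyperelliptic locus}
For $g\geq2$, consider on compact type the classes
\begin{align*}
\Theta_g&=\theta((2g-2)x-K)=4g(g-1)\psi-12\lambda-\sum_{h=1}^{g-1}4h(h-1)\delta_h&&\text{on }\BM_{g,1},\\
M_g&=(8g+4)\lambda-\sum_{1\leq h\leq g/2}4h(g-h)\delta_h&&\text{on }\BM_g
\end{align*}
(see \cite{Ha} for the first formula). The class $\Theta_g$ vanishes on $\Hyp_{g,1}^{ct}$, because the corresponding section of the Jacobian does. In characteristic $0$, $M_g$ vanishes on $\Hyp_g^{ct}$ by \cite{CH}. On $\MM_{g,1}^{ct}$ one has
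\begin{equation}\label{Dg}
D_g:=g^2\psi-\lambda-\sum_{h=1}^{g-1}h^2\delta_h=\frac{g\Theta_g+M_g}{4(g-1)}.
\end{equation}

\begin{lem}\label{numbers}
One has $\lambda_g\lambda^{g-1}[\Hyp_g]>0$ and
\[
\lambda_g\psi^{g-2}\left((g^2-1)\psi-\lambda-\delta_1\right)[\Hyp_{g,1}]<0.
\]
\end{lem}

\begin{proof}
The stack of admissible double covers is smooth and proper over $\mathbb Z[1/2]$, so we may work in characteristic $0$. There $\lambda_g\lambda_{g-1}[\Hyp_g]>0$ by \cite{FP}, and $\lambda_g(\lambda^{g-1}-\lambda_{g-1})$ is nef by \cite{FuL}. This gives the first claim. Lemma \ref{gap} gives $g^2\psi\succeq\lambda$ on $\Hyp_{g,1}$, so $\lambda_g\psi^{g-1}[\Hyp_{g,1}]>0$.

On $\Hyp_{g,1}^{ct}\cap\Delta_h$, the marked side varies in a hyperelliptic locus of dimension $2(g-h)-1$. For $h\geq2$, this is less than the degree of $\lambda_{g-h}\psi^{g-2}$. Thus $\lambda_g\psi^{g-2}\delta_h[\Hyp_{g,1}]=0$ for $h\geq2$. By \eqref{Dg}, the second number equals $-\lambda_g\psi^{g-1}[\Hyp_{g,1}]$.
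\end{proof}

\section{A recursion on the marked points}\label{rec}

Let $Z$ be isolated of dimension $d$, with $\alpha$ as in the introduction. Choose $t>0$ so that $\alpha_Z=\alpha+tA^d$ vanishes on $Z$. Then
\begin{equation}\label{expose}
\alpha_Z[Z]=0,\qquad\alpha_Z[V]\geq tA^d[V]\quad\text{for }V\neq Z.
\end{equation}
So an effective cycle killed by $\alpha_Z$ is supported on $Z$, and a pseudo-effective class killed by $\alpha_Z$ is a multiple of $[Z]$. Every class near $\alpha_Z$ which vanishes on $Z$ is nef. Every effective cycle on which $\alpha$ is negative contains $Z$. Thus (1)--(3) in Theorem \ref{main} follow from isolation.

\begin{lem}\label{push}
Let $f$ be a forgetful map, and let $Z$ be a subvariety such that $W=f(Z)$ is isolated. Put $r=\dim Z-\dim W$. Suppose $[Z]=\gamma+\gamma'$, where $\gamma$ is pseudo-effective and $\gamma'$ is a limit of effective cycles none of whose components has image $W$. Then $f_*(A^r\gamma')=0$.
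\end{lem}

\begin{proof}
Cutting by general ample divisors shows that $f_*(A^r\gamma')$ is a limit of effective cycles not containing $W$. The nef class $\alpha_W$ kills $f_*(A^r[Z])$, hence also $f_*(A^r\gamma')$. Now apply \eqref{expose}.
\end{proof}

The first part of the next proposition adapts the recursion of \cite{CT}. The negative curve in the second part also appears in \cite{Bl}.

\begin{prop}\label{recursion}
If $3\leq n\leq2g+2$ and $\Hyp_{g,n-1}$ is isolated, so is $\Hyp_{g,n}$. For any $n$, if $\Hyp^{a,b}_{g,n}$ is isolated, so are $\Hyp^{a,b+1}_{g,n}$ and $\Hyp^{a+1,b}_{g,n}$.
\end{prop}

\begin{proof}
Let $Z$ be the new locus, and suppose that it is not isolated.

In the first case, suppose $\pi_j(V)=\Hyp_{g,n-1}$ for all $j$. As $n\geq3$, the marked points on the generic curve of $V$ are pairwise distinct Weierstrass points, so $V=Z$. Sorting the other subvarieties by an index $j$ for which the condition fails, Lemma \ref{push} gives $[Z]=\sum_j\gamma_j$ with $(\pi_j)_*\gamma_j=0$. This is impossible, since $[Z]$ has nonzero push-forward to $\BM_g$.

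In the other cases, let $f$ forget the new points and put $W=f(Z)$. For a free point, $Z$ is the only subvariety of its dimension with image $W$. Lemma \ref{push} then gives $f_*(A[Z])=0$, which is false.

For a conjugate pair, write $[Z]=\gamma+\gamma'$ as in Lemma \ref{push}, with $\gamma$ a limit of cycles whose components $V\neq Z$ have image $W$. Then $f_*(A\gamma')=0$. Since $CA\pm P$ is ample for large $C$, we get $f_*(P\gamma')=0$ for every divisor class $P$. Take for $P$ the pull-back, via the two new points, of $(\omega_1+\omega_2)/(g-1)-\delta_{0:\{1,2\}}$ from $\BM_{g,2}$. On the square of a hyperelliptic curve, this is numerically the graph of the involution, an irreducible curve of self-intersection $2-2g<0$. Hence $f_*(P[Z])$ is a negative multiple of $[W]$, while $f_*(P\gamma)$ is a non-negative multiple. This is a contradiction.
\end{proof}

\section{Loci of one and two Weierstrass points}\label{pointed}

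\subsection{The case $n=1$}

\begin{lem}\label{tails}
Let $(Z_i)$ be a bounded sequence supported on $\Delta_h\subset\BM_{g,1}$, where $1\leq h\leq g-1$. If $\Theta_g\approx0$, then $\psi^{g-h}\approx0$.
\end{lem}

\begin{proof}
We use descending induction on $h$. Components lying in some $\Delta_j$ with $j>h$ are covered by the induction. Lift the others to $\BM_{g-h,2}\times\BM_{h,1}$. On the first factor, let $x$ be the marked point and $y$ the node. The class $\Theta_g$ pulls back to $\theta(s)$ plus a class $\theta(s')$ from the second factor, where $s=(2g-2)x-2hy-K$. By Lemma \ref{theta}, $\langle s,x-y\rangle\approx0$.

Let $\delta'_j$ be the divisor separating $x$ from $y$ with $x$ on a component of genus $g-j$. There $s$ has degree $2j-1$ on the side of $x$. Restricting $L_s$ to the two sections gives
\[
\langle s,x-y\rangle=(2g-1)\psi_x+(2h-1)\psi_y-\sum_{j=h+1}^{g-1}(2j-1)\delta'_j.
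\]
Multiply by $\psi_x^{g-h-1}$. The terms of the sum become $\approx0$, by the induction applied to $(\delta'_j\cdot Z_i)$. The two remaining terms are $\succeq0$, so $\psi_x^{g-h}\approx0$.
\end{proof}

\begin{thm}\label{one}
The locus $\Hyp_{g,1}$ is isolated.
\end{thm}

\begin{proof}
Suppose $[\Hyp_{g,1}]=\lim[Z_i]$, with $Z_i$ effective and not containing $\Hyp_{g,1}$. Then $\Theta_g\approx0$. Put $D=(g^2-1)\psi-\lambda-\delta_1$. By Lemma \ref{tails}, the components lying in some $\Delta_h$ with $h\geq2$ contribute $o(1)$ to $\lambda_g\psi^{g-2}D[Z_i]$. We claim that $D\succeq0$ on every other component $V$ meeting compact type. This will contradict Lemma \ref{numbers}.

If the generic curve of $V$ is smooth, the claim is Lemma \ref{gap}, because $V\neq\Hyp_{g,1}$. Otherwise the generic curve consists of a smooth marked component of genus $g-k$, with $k\geq1$ elliptic tails attached at points $y_1,\dots,y_k$. Lift $V$ to $\BM_{g-k,1+k}\times\BM_{1,1}^k$. Divisor classes from $\BM_{1,1}$ vanish on compact type, so $D$ pulls back there to the class
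\[
(g^2-1)\psi_x+\psi_{y_1}+\dots+\psi_{y_k}-\lambda-\delta_1
\]
from the first factor. This is nef if $k=g$. If $k<g$, it is $\succeq0$ by Lemma \ref{gap}, since $(g-k)^2\leq g^2-1$.
\end{proof}

\subsection{Classes contracted by the universal curve}
For $n=2$ we have to leave compact type, as in \cite{CT}. We need the following case of a conjecture of Debarre, Jiang, and Voisin \cite{DJV}; see \cite{FL2} for other cases.

\begin{lem}\label{vertical}
A pseudo-effective class $\sigma$ on $\BM_{g,1}$ with $\pi_*\sigma=0$ is a limit of effective cycles contracted by $\pi$.
\end{lem}

\begin{proof}
For a stable graph of genus $g$ and a vertex $v$, let $B$ be the product of the moduli spaces of the vertices, and let $f\colon\mathcal C_v\to B$ be the universal curve of $v$. Every subvariety of $\BM_{g,1}$ is the image of a subvariety of some $\mathcal C_v$ not lying over the boundary of $B$. The maps $\mathcal C_v\to\BM_{g,1}$ and $B\to\BM_g$ are finite. So we may replace $\sigma$ by a class on $\mathcal C_v$ with $f_*\sigma=0$, which is a limit of effective cycles with no component over the boundary of $B$.

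Let $L$ be an ample $\mathbb Q$-divisor on $\mathcal C_v$ of degree $1$ on the fibers. It suffices to show that $\sigma=f^*f_*(L\sigma)$. Mark a second point at $v$, and let $p_1,p_2$ be the two flat projections to $\mathcal C_v$. Let $\Delta$ be the divisor where the two points collide, and put $t=\Delta-p_1^*L-p_2^*L$.

On the square of a smooth curve of genus $h$, the map $(x,y)\mapsto ix+jy$ pulls the theta divisor back to $h(i^2p_1^*L+j^2p_2^*L)-ij\,t$, which is therefore nef. Hence, given a rational $\epsilon>0$, the classes
\[
\pm t+\epsilon p_1^*L+Cp_2^*L
\]
are relatively ample over the interior of $B$ for large $C$. After increasing $C$, their stable base loci lie over the boundary of $B$. For a nef class $\beta$ of degree $\dim\sigma$, it follows that
\[
|t\cdot p_1^*\sigma\cdot p_2^*\beta|\leq\epsilon f_*(L\sigma)\cdot f_*\beta+Cf_*\sigma\cdot f_*(L\beta)=\epsilon f_*(L\sigma)\cdot f_*\beta.
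\]
So the left side is zero. Expanding $t$ gives $\sigma\cdot\beta=f_*(L\sigma)\cdot f_*\beta$. Nef classes span, because the pseudo-effective cone contains no line, and the claim follows.
\end{proof}

\subsection{A test class}
Put $m=2g-4$. Let $j\colon\BM_{g-1,2}\to\BM_{g,1}$ join the two points by a rational component carrying the marking, and let $\nu=j_*(\psi_1^m)$. With $\kappa$ classes pulled back from $\BM_g$, define
\[
\beta=\begin{cases}\nu+6\psi\kappa_1&\text{if }g=2,\\
\nu+3(\psi-\delta_1)\kappa_{m+1}+2g\,\psi^{m+1}\kappa_1&\text{if }g\geq3.\end{cases}
\]

\begin{lem}\label{betapos}
The class $\beta$ is non-negative on every subvariety of dimension $2g-2$ contracted by $\pi$.
\end{lem}

\begin{proof}
Such a subvariety is the image of $f^{-1}(S)$, for some $f\colon\mathcal C_v\to B$ as above and some $S$ meeting the interior of $B$. We compute $f_*\beta$.

The preimage in $\mathcal C_v$ of the locus of non-separating nodes has two parts. The first consists of nodes of fibers of $f$, and has the expected codimension. It contributes boundary divisors of $B$ multiplied by powers of cotangent classes, and these are non-negative on $S$. The second consists of the sections given by the non-separating half-edges $y$ at $v$. The excess bundle along such a section is the tangent line at the opposite half-edge $y'$. Therefore
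\[
f_*\nu\cdot[S]\geq-\sum_y\psi_{y'}(\psi_y^m+\psi_{y'}^m)[S].
\]
Let $d\geq1$ be the degree of $\psi$ on the fibers of $f$. The sum has at most $d+2\leq\min(3d,2g)$ terms.

On $B$ one has $\kappa_i=\sum_w\kappa_i(w)$, summing over the vertices. For $i\geq1$ and a half-edge $y$ at $w$, the class $\kappa_i(w)-\psi_y^i$ is either zero or the pull-back of $\kappa_i$ under forgetting $y$. Products of such classes, $\kappa$ classes, and nef divisors are nef, being flat push-forwards of products of nef divisors. Hence $\kappa_{m+1}-\psi_{y'}^{m+1}$ is nef, and so is $\kappa_m(v)\kappa_1-\psi_y^m\psi_{y'}$ when $m>0$.

For $g=2$, the sum is thus at most $6d\kappa_1[S]$, as required. For $g\geq3$, one has $f_*\psi^{m+1}=\kappa_m(v)$, and $\psi-\delta_1$ has degree at least $d$ on the fibers unless $v$ is a tail of arithmetic genus one. This proves the claim except for such tails. On those, $\psi-\delta_1$ has degree $0$, and the sum vanishes because any non-separating half-edges lie on $\BM_{0,3}$.
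\end{proof}

\begin{lem}\label{betaneg}
One has $\pi_2^*\beta\cdot(\omega_2-\omega_1)\cdot[\Hyp_{g,2}]<0$.
\end{lem}

\begin{proof}
Through admissible covers, we compute on $\BM_{0,N}$ with $N=2g+2=m+6$. Write $\bar\psi_i,\bar\kappa_j,\bar\delta_J$ for its tautological classes. The classes on $\BM_{g,1}$ pull back via the first Weierstrass point as follows:
\begin{gather*}
\psi=\tfrac12\bar\psi_1,\qquad\kappa_j=2\bar\kappa_j-2^{-j}\sum_i\bar\psi_i^j,\\
\nu=-2\sum_{i\neq1}\bar\delta_{\{1,i\}}\bar\psi_\bullet^{m+1},\qquad
\delta_{g-1}=\tfrac12\sum_{1<i<k}\bar\delta_{\{1,i,k\}}\quad(g\geq3).
\end{gather*}
Here $\bullet$ is the node on $\BM_{0,N-1}$. The two factors $\frac12$ come from ramification. The formula for $\kappa_j$ holds because the dualizing sheaf of the cover is the pull-back of that of the target twisted by half the branch divisor. For $\nu$, the first Weierstrass point meets a node exactly along the divisors $\bar\delta_{\{1,i\}}$. Locally it is the section $u=v=t$ of $uv=t^2$. The excess class is $-\bar\psi_\bullet$, and the two branches can be ordered in two ways.

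Put $I(c)=\int c\,(\bar\psi_2-\bar\psi_1)$. The number in the statement is a positive multiple of $I(\beta)$. In top degree one has
\[
\int\prod_i\bar\psi_i^{a_i}=\frac{(N-3)!}{\prod a_i!},\qquad
\int\bar\kappa_j\prod_i\bar\psi_i^{a_i}=\frac{(N-2)!}{(j+1)!\prod a_i!}.
\]
These give
\begin{align*}
I(\nu)&=-2(m+4)(m+2),\\
I(\psi^{m+1}\kappa_1)&=2^{-m}(m+4)(m+1)\left(\tfrac{m+3}2-\tfrac{2m+7}8\right),\\
I(\psi\kappa_{m+1})&=\tbinom{m+4}2-2^{-m-2}\left(2m+5+(m+3)\tbinom{m+3}2\right),\\
I(\delta_{g-1}\kappa_{m+1})&=-\tbinom{m+4}2\left(1-2^{-m-2}(m+3)\right)\qquad(g\geq3).
\end{align*}
For $g=2$ we get $I(\beta)=-16+15<0$.

Let $g\geq3$. By symmetry, $I$ kills pull-backs from $\BM_g$, and $\delta_1+\delta_{g-1}$ is such a pull-back. So $I((\psi-\delta_1)\kappa_{m+1})$ is the sum of the last two lines, namely $2^{-m-2}(m+2)^2$. Since $m\geq2$,
\[
\frac{I(\beta)}{(m+4)(m+2)}<-2+\frac3{2^{m+2}}+\frac{(m+4)(2m+5)}{2^{m+3}}\leq-2+\frac3{16}+\frac{27}{16}<0.\qedhere
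\]
\end{proof}

\subsection{The case $n=2$}

\begin{thm}\label{two}
The locus $\Hyp_{g,2}$ is isolated.
\end{thm}

\begin{proof}
Exactly two subvarieties of dimension $2g-1$ map onto $\Hyp_{g,1}$ under both $\pi_1$ and $\pi_2$. One is $\Hyp_{g,2}$. The other is the locus $W$ where both points lie on a rational tail attached at a Weierstrass point. If $\Hyp_{g,2}$ is not isolated, Theorem \ref{one} and Lemma \ref{push} give
\[
[\Hyp_{g,2}]=c[W]+\gamma_1+\gamma_2,
\]
with $\gamma_i$ pseudo-effective and $(\pi_i)_*\gamma_i=0$. Pushing forward to $\BM_g$ shows that $c=2g+1$. Then $\gamma=[\Hyp_{g,2}]-(2g+1)[W]$ is pseudo-effective and is killed by both $(\pi_i)_*$.

The class $\sigma=(\pi_2)_*(\omega_2\gamma)$ is therefore pseudo-effective, and $\pi_*\sigma=0$. By Lemmas \ref{vertical} and \ref{betapos}, $\beta\cdot\sigma\geq0$. But $\omega_2=\omega_1$ on $W$, so $\beta\cdot\sigma$ is the negative number in Lemma \ref{betaneg}.
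\end{proof}

Theorems \ref{one} and \ref{two} and Proposition \ref{recursion} prove Theorem \ref{main} for $n\geq1$.

\section{The locus $\Hyp_g$}\label{unpointed}

Since $\Hyp_2=\BM_2$ is trivially isolated, we now assume that $g\geq3$ and that the characteristic is $0$.

\subsection{The boundary components}
We pull $M_h$ back to the spaces $\BM_{h,k}$, and set $M_0=M_1=0$. Comparing coefficients shows that, on compact type, $M_h$ restricts on $\BM_{i,1}\times\BM_{h-i,1}$ to $P_i+P_{h-i}$, where
\begin{equation}\label{split}
P_1=0,\qquad P_j=\frac{(h-1)M_j+(h-j)\Theta_j}{j-1}\quad(j\geq2).
\end{equation}
Moriwaki \cite[Theorem B]{Mo} proved that $M_h-h\delta_{\rm irr}+\epsilon A$ is semi-ample at every point of $\MM_h$, for all rational $\epsilon>0$. With \eqref{split}, Lemma \ref{theta}, and induction, this gives $M_h\succeq0$ on every subvariety.

Given a bounded sequence on a product $Y$, call a factor $\BM_{h,k}$ \emph{flat} if $M_h\approx0$ and $\theta(s)\approx0$ for all $s$ on this factor.

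\begin{lem}\label{flat}
If the cycles lie over a boundary stratum of compact type of a flat factor, then all factors of the stratum are flat for the lifted cycles.
\end{lem}

\begin{proof}
It suffices to treat one node $y$ and one side, of genus $i\geq1$. By Lemma \ref{theta}, the $s$ with $\theta(s)\approx0$ form a vector space. On our side, this space contains the restrictions of all $s$ from the original factor.

If $i=h$, then $M_h$ restricts to $M_i$, and every $s$ is such a restriction: replace $y$ by a marked point on the rational side. If $i<h$, put $u=(2i-2)y-K$. Then $M_i\approx0$ and $\theta(u)\approx0$, by \eqref{split} for $i\geq2$ and trivially for $i=1$. For a marked point $x$ on our side, $(2h-2)x-K$ restricts to $(2h-2)(x-y)+u$, so $\theta(x-y)\approx0$. The combinations $u$ and $x-y$ span.
\end{proof}

\begin{lem}\label{small}
Let $\BM_{h,k}$ be a flat factor.
\begin{enumerate}
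\item Suppose $h,k\geq1$ and no component of the cycles lies over its boundary. Then every product of $h$ divisor classes from this factor is $\approx0$.
\item Suppose $h\geq2$, $k\leq1$, and all components lie over its boundary. Then every product of $h-1$ divisor classes from this factor is $\approx0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $h$, proving (2) before (1).

For (2), we may assume that all components have the same generic dual tree. Let $h_v$ and $n_v$ be the genera and valences of its vertices. There are $r\geq2$ vertices of positive genus. From $\sum_v(n_v-2)=k-2\leq-1$ we get $\sum_{h_v=0}(n_v-3)\leq r-2$. By Lemma \ref{flat} and part (1) in lower genus, a monomial in divisor classes from the vertices is $\approx0$ once its degree exceeds
\[
\sum_{h_v>0}(h_v-1)+\sum_{h_v=0}(n_v-3)\leq h-2.
\]

For (1), take first $k=1$. If $h=1$, all divisor classes vanish on compact type. Let $h\geq2$, and take the ample class $A=12\lambda+\psi-\delta$ on $\BM_{h,1}$, where $\delta$ is the total boundary. On components lying over $\Hyp_{h,1}$, the class $\lambda_hA^h$ vanishes for dimension reasons. On the others, Lemma \ref{gap} gives
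\[
\lambda\preceq h^2\psi,\qquad\psi\preceq D_h+\sum_{i\geq2}i^2\delta_i.
\]
Hence $A\preceq C(D_h+\sum_ii^2\delta_i)$, with $C=12h^2+1$. Now $D_h\approx0$ by \eqref{Dg}, and $\delta_iA^{h-1}\approx0$ by (2). Thus $A^h\approx0$.

For general $k$, let $A_1$ be the pull-back of an ample class on $\BM_{h,1}$. Cut the cycles by general ample divisors down to dimension $h+\deg\Lambda$, and forget $x_2,\dots,x_k$. The case $k=1$ gives $A_1^h\approx0$. The sections $x_i-x_1$ define a proper map from $\MM_{h,k}^{ct}$ to a fiber power of the Jacobian over $\MM_{h,1}^{ct}$, and it is quasi-finite on $\MM_{h,k}$. So, for $A$ ample on $\BM_{h,k}$, there are constants $C,C'$ such that $CA_1+C'\sum_i\theta(x_i-x_1)-A$ is semi-ample at the points of $\MM_{h,k}$, as a class on $\MM_{h,k}^{ct}$. It is then $\succeq0$ on all components. Replacing the factors of $A^h$ one at a time gives $A^h\approx0$.
\end{proof}

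\subsection{The interior components}
The next lemma is the method of Cornalba and Harris \cite{CH} in a fixed degree.

\begin{lem}\label{slope}
There is $s>4-4/g$ such that $D=(\kappa_1+\delta_1)-s(\lambda+\delta_1)$ is $\mathbb Q$-effective on every subvariety of $\BM_g$ whose generic curve is smooth and non-hyperelliptic.
\end{lem}

\begin{proof}
Contract elliptic tails to cusps \cite{HH1}. The resulting family has classes $\lambda'=\lambda+\delta_1$ and $\kappa'=\kappa_1+\delta_1$. For $l\geq2$, its bundle $E_l$ of $l$-canonical forms has rank $r_l=(2l-1)(g-1)$ and first Chern class $\lambda'+\binom l2\kappa'$.

Smooth canonically embedded curves are linearly stable by Clifford's theorem, hence Chow stable \cite{Mu}. So their $l$-th Hilbert points are all stable for one large $l$ \cite[\S3]{HH2}. Evaluate on ${\rm Sym}^lE_1\to E_l$ an ${\rm SL}_g$-invariant which is nonzero at the generic curve. This gives a nonzero section of a positive multiple of
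\[
g\,c_1(E_l)-lr_l\lambda'=g\tbinom l2(\kappa'-s\lambda'),\qquad s=4-\frac4g+\frac{2(l(g-1)-g)}{gl(l-1)}.\qedhere
\]
\end{proof}

\begin{thm}\label{zero}
In characteristic $0$, the locus $\Hyp_g$ is isolated.
\end{thm}

\begin{proof}
Suppose $[\Hyp_g]=\lim[Z_i]$, with $Z_i$ effective and not containing $\Hyp_g$. Then $M_g\approx0$, so $\BM_g$ is flat. Let $Z_i'$ be the part of $Z_i$ in the boundary. By Lemma \ref{small}(2), $A^{g-1}\lambda_g[Z_i']\to0$. The classes $\lambda_g[Z_i']$ are pseudo-effective, because $\lambda_g=h_g(E)$ is the push-forward of a power of the nef class $\mathcal O(1)$ on $\mathbb P(E)$. Hence $\lambda_g[Z_i']\to0$. Applying Lemma \ref{slope} to the other components, we obtain
\[
\lambda_g\kappa_{g-2}D[\Hyp_g]\geq0.
\]

The dimension count in the proof of Lemma \ref{numbers} gives $\lambda_g\kappa_{g-2}\delta_h[\Hyp_g]=0$ for $2\leq h\leq g/2$. Modulo these $\delta_h$ and $\delta_{\rm irr}$, the relation $M_g=0$ reads $\kappa_1+\delta_1=12\lambda=(4-4/g)(\lambda+\delta_1)$. Therefore
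\[
\lambda_g\kappa_{g-2}D[\Hyp_g]=-\left(s-4+\tfrac4g\right)\lambda_g\kappa_{g-2}(\lambda+\delta_1)[\Hyp_g].
\]
One has $\lambda_g\kappa_{g-2}\delta_1[\Hyp_g]\geq0$. By Lemma \ref{gap} on $\pi^{-1}(\Hyp_g)$ and Lemma \ref{numbers},
\[
\lambda_g\kappa_{g-2}\lambda[\Hyp_g]\geq(2g-2)\,g^{-2(g-2)}\lambda_g\lambda^{g-1}[\Hyp_g]>0.
\]
So $\lambda_g\kappa_{g-2}D[\Hyp_g]<0$, a contradiction.
\end{proof}

Theorem \ref{zero} and Proposition \ref{recursion} give the remaining cases of Theorem \ref{main}.

\end{document}
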